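\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\room}{room}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Realizable branches for arbitrary iteration trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E55; Secondary 03E45}

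\begin{abstract}
Martin and Steel proved that a countable iteration tree on a countable elementary submodel of $V_\eta$ has a maximal branch or a last model that embeds back into $V_\eta$, provided that the tree is ``plus two.'' Woodin extended their theorem to long extenders under the same proviso. We remove the proviso: the theorem holds for every countable iteration tree, whether its extenders are short or long. No closure or normality assumption is needed. It follows that no iteration tree of length $\omega$ on $V$ is continuously ill-founded, and that countable elementary submodels of $V_\eta$ are weakly iterable for arbitrary trees. Finally, we observe that the one remaining constraint, which is part of the definition of an iteration tree, cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the existence of well-founded branches through iteration trees. Our main result is that the basic existence theorem of Martin and Steel is true of all iteration trees:

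\begin{restatable}{theorem}{mainthm}
\label{thm-main}
Let $\eta$ be a limit ordinal, let $M$ be countable and transitive, and let $\tau\colon M\to V_\eta$ be elementary. Let $\T$ be a putative iteration tree on $M$ of countable length, using short or long extenders. Then either $\T$ has a $\tau$-realizable maximal branch, or $\T$ has a last model and that model is $\tau$-realizable.
\end{restatable}

Martin and Steel \cite[Theorem 3.12]{MS94} proved this for \emph{plus two} trees with short extenders, and Woodin \cite{Woodin} proved it for plus two trees with long extenders. To explain the restriction, suppose that the $\gamma^{\text{th}}$ extender $E_\gamma$ of a tree measures the subsets of $V_{\delta_\gamma}$ and is applied to the model with index $\gamma^*$. For this to make sense, the extenders used in the meantime should leave those subsets alone. So the definition of an iteration tree requires that
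\begin{equation}
\label{agreement}
\delta_\gamma+1\leq \str(E_\xi)\qquad\text{whenever }\gamma^*\leq\xi<\gamma, \tag{$*$}
\end{equation}
where $\str$ denotes strength. The tree is \emph{plus $n$} if for every $\xi$,
\[
\sup\{\delta_\gamma : \gamma^*\leq\xi<\gamma\}+n\leq\str(E_\xi).
\]
Every tree is plus zero, but a tree need not be plus one. The plus two hypothesis has been carried along with the theorem since \cite{MS94}, and to our knowledge it has remained open whether it can be omitted. Theorem \ref{thm-main} shows that it can.

The argument runs as follows. Suppose that the theorem fails for $\T$. We move along $\T$, keeping at each time a transitive model $U$ of set theory that believes the theorem fails. This model contains an embedding of the current model of $\T$, together with enough information about earlier models to carry out all later steps. At many steps we can find all of this again in a new model which is an \emph{element} of $U$. The contradiction comes either from reaching the last model of $\T$ or from descending forever.

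The difficulty is to get the information about the past into the new model. The new model is only known to agree with the old one below the strength $\rho$ of the extender just used. Without the plus two hypothesis, a single structure that serves all later returns to a given model of $\T$ may have to contain all of $V_\rho$, and then it is too large. We therefore keep a separate small structure for each later return. The new model contains each of these, although it may not contain the sequence of them. But the structures do not have to cohere with one another, and so the demands on the sequence can be checked on finite pieces of it. By absoluteness, the new model contains another sequence that meets the same demands.

Theorem \ref{thm-main} removes the plus two hypothesis from the criterion for well-foundedness that is used in the proof of projective determinacy \cite{MS89}. Say that a tree of length $\omega$ is \emph{continuously ill-founded off} a set $b\subseteq\omega$ if there are ordinals $\nu_n$, for $n\notin b$, such that $i_{mn}(\nu_m)>\nu_n$ whenever $m<_Tn$ and $m,n\notin b$.

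\begin{restatable}{theorem}{contthm}
\label{thm-continuous}
Let $\T$ be an iteration tree of length $\omega$ on $V$, and let $b$ be either an infinite branch of $\T$ or the empty set. If $\T$ is continuously ill-founded off $b$, then $b$ is an infinite branch and its direct limit is well-founded.
\end{restatable}

The paper is arranged as follows. In \S\ref{background} we discuss earlier work and say what we take from it. In \S\ref{proof} we prove Theorem \ref{thm-main}. In \S\ref{iterability} we derive Theorem \ref{thm-continuous} and two iterability results. In \S\ref{limits} we exhibit a tree that is not plus one and explain why \eqref{agreement} cannot be weakened.

\section{Iterability \& Well-Foundedness}
\label{background}

Branches through iteration trees are obtained from the well-foundedness of the membership relation on models. In the other direction, the existence of branches rules out descending sequences of extenders. We review both kinds of argument.

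\subsection{Branches via descending sequences of models}

\leavevmode

For linear iterations, Theorem \ref{thm-main} is a classical argument, usually credited to Jensen: countable completeness lets one embed each iterate back into $V_\eta$. This breaks down for trees, since embeddings of different models must agree on the sets that later extenders will measure.

Martin and Steel \cite{MS94} solved the problem with \emph{enlargements}, which embed the models of the tree into different models of set theory that agree suitably. Steel \cite{CMIP} gives a fine structural version of the method, and Neeman \cite{NeemanHandbook} gives an exposition for trees of length $\omega$. Our proof follows their plan and borrows several of their devices. These are the shift lemma, the counting of cutoff points against the rank of a failed search for a branch, the use of absoluteness to move an embedding into a model, and the division of the steps of the tree into those that the ambient model survives and those that it does not.

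An enlargement keeps one target for each \emph{model} of the tree. That target is collapsed to the size of $V_{\mu+1}$, where $\mu$ corresponds to the supremum displayed in the introduction, and so it is coded in $V_{\mu+2}$. This is the source of the plus two hypothesis. The new feature of our proof is to keep one target for each \emph{future step} of the tree. There may be infinitely many of these at once, and we choose all but finitely many of them afresh at every step.

\subsection{Well-foundedness via branches}

\leavevmode

A descending sequence in the Mitchell order is essentially an iteration tree in which every extender is applied to $V$. Such a tree has no infinite branch, and it need not be plus two. Steel \cite{Steel93} proved that the Mitchell order is nevertheless well-founded on short extenders, and Neeman \cite{Neeman04} proved this for downward closed extenders below rank-to-rank type. These are the closest precedents we know of for working without the plus two hypothesis. At the level of rank-to-rank extenders there are descending sequences; see \cite{Steel93, BNM, Goldberg}.

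To handle the case of equality in \eqref{agreement}, we take a hull of size $|V_\delta|$ rather than $|V_{\delta+1}|$, and we apply to it the ultrapower map of the surrounding model. We believe that this way of passing from plus two to plus one is due to Steel, and we claim no novelty for it. It does not by itself deal with infinitely many $\delta_\gamma$ that are cofinal in a single strength.

\section{The Main Theorem}
\label{proof}

In this section we prove Theorem \ref{thm-main}. We work in $\ZFC$.

\subsection{Outline of proof}

\leavevmode

We assume that the theorem fails and build a \emph{state} at each time $\alpha$. A state consists of a transitive model $U$, an embedding of $M_\alpha$ into a rank initial segment of $U$, and a small \emph{copy} of $M_{\gamma^*}$ for every step $\gamma$ with $\gamma^*\leq\alpha\leq\gamma$.

We divide the steps into \emph{major} and \emph{minor} ones. At a minor step we apply the extender to the copy that was set aside for it. This gives a new state which is an element of $U$, and it uses up some of the room at the top of the model. At a major step we apply the extender to the whole model that we had at time $\gamma^*$, which uses up no room. For this to be an internal ultrapower, the construction between times $\gamma^*$ and $\gamma$ is carried out inside that model.

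The branches that $\T$ follows at limit stages will eventually consist of major steps, so we can take direct limits along them. A branch with cofinally many minor steps is then maximal, and hence not realizable. This yields an ordinal rank that decreases at minor steps and tells us how much room to start with.

\subsection{Useful facts}

\leavevmode

We first fix conventions that treat short and long extenders together.

\begin{definition}
Let $\delta$ be a limit ordinal. A \emph{$\delta$-extender} is a map $E=j\res V_{\delta+1}$, where $j$ is an elementary embedding of $V$ into a transitive class and $\crit(j)\leq\delta$. Its \emph{strength} $\str(E)$ is the largest $\rho$ such that $V_\rho\subseteq E(V_\delta)$.
\end{definition}

There is the usual first order characterization: $E$ is not the identity, $E$ gives an elementary embedding of $(V_\delta,\in,X)_{X\subseteq V_\delta}$ into a transitive structure $(E(V_\delta),\in,E(X))_{X\subseteq V_\delta}$, and $E$ is countably complete. Given the first two conditions, the third says that the ultrapower by $E$ is well-founded. The characterization is absolute to every $V_\eta$ that contains $E$, for $\eta$ a limit.

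If $V_{\delta+1}^N$ is the domain of $E$, then $\Ult(N,E)$ consists of classes $[f,a]$, where $f\in N$ is a function on $V_\delta^N$ and $a\in E(V^N_\delta)$. The ultrapower map extends $E$, and $[\mathrm{id},a]=a$. In particular, $E(V^N_\delta)$ is a rank initial segment of $\Ult(N,E)$.

An extender in any of the usual senses, whose measures live on subsets of $V_\delta$, determines a $\delta$-extender with the same ultrapowers. Short extenders are the case $\delta=\crit(E)$. The second part of the next proposition says that our notion of strength is also the usual one.

\begin{proposition}
\label{kunen}
Let $E$ be a $\delta$-extender with ultrapower map $j\colon V\to N$.
\begin{enumerate}
\item If $\crit(E)\leq\nu<\str(E)$, then $j(\nu)>\nu$.
\item $\str(E)$ is the largest $\rho$ such that $V_\rho\subseteq N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kunen's theorem \cite{Kunen}, if $j(\nu)=\nu\geq\crit(j)$ then $V_{\nu+1}\not\subseteq N$. This gives (1). For (2) it is enough to refute $V_{j(\delta)+1}\subseteq N$. If this inclusion held, then $j(\delta)>\delta$ by Kunen's theorem. Putting $\mu=|V_\delta|$, we would have $j(\mu)=|V_{j(\delta)}|\geq 2^\mu$ and $j(\mu^+)=j(\mu)^+$. But counting representatives shows that $|j(\mu^+)|\leq 2^\mu\cdot j(\mu)$.
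\end{proof}

\begin{definition}
Let $M$ be $V$, or a transitive set elementarily equivalent to some $V_\eta$ with $\eta$ a limit. A \emph{putative iteration tree} on $M$ of length $\theta$ consists of a tree order $<_T$ on $\theta$, models $M_\alpha$ with $M_0=M$, commuting elementary embeddings $i_{\alpha\beta}\colon M_\alpha\to M_\beta$ for $\alpha\leq_T\beta$, and extenders $E_\gamma$ for $\gamma+1<\theta$, such that:
\begin{enumerate}
\item The order $<_T$ has root $0$ and is contained in the usual order. The predecessors of $\alpha$ form a set $[0,\alpha)_T$ that is closed in $\alpha$.
\item Each $\gamma+1$ has an immediate predecessor $\gamma^*$. In $M_\gamma$, $E_\gamma$ is a $\delta_\gamma$-extender. We have $M_{\gamma+1}=\Ult(M_{\gamma^*},E_\gamma)$, with ultrapower map $i_{\gamma^*,\gamma+1}$.
\item Condition \eqref{agreement} holds, where $\str(E_\xi)$ is computed in $M_\xi$.
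\item For limit $\lambda$, the set $[0,\lambda)_T$ is cofinal in $\lambda$ and $M_\lambda$ is the direct limit along it.
\item Every model is transitive, except perhaps the last.
\end{enumerate}
It is an \emph{iteration tree} if all its models are transitive.
\end{definition}

It is part of the definition that \L o\'s's theorem holds for the ultrapowers in (2). This is automatic when $M$ is a model of $\ZFC$, or for trees on the premice of \cite{MS94}.

A \emph{branch} is a downward closed $<_T$-chain with no largest element. It is \emph{maximal} if it is not $[0,\lambda)_T$ for any $\lambda<\theta$. Given an elementary $\tau\colon M\to R$, the model $M_\alpha$ is \emph{$\tau$-realizable} if there is an elementary $\sigma\colon M_\alpha\to R$ with $\sigma\circ i_{0\alpha}=\tau$. A branch is $\tau$-realizable if its direct limit is, in the same sense.

We call each $\gamma$ with $\gamma+1<\theta$ a \emph{step}, which \emph{starts} at $\gamma^*$ and \emph{ends} at $\gamma+1$. It is \emph{pending} at $\alpha$ if $\gamma^*\leq\alpha\leq\gamma$. We regard identity maps as having critical point $\infty$.

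\begin{proposition}
\label{pending}
If $\gamma$ is pending at $\alpha$, then $M_\alpha$ and $M_{\gamma^*}$ have the same $V_{\delta_\gamma+1}$. If also $\alpha$ is a limit and $\gamma^*<\alpha$, then $\crit(i_{\beta\alpha})>\delta_\gamma$ for all sufficiently large $\beta<_T\alpha$.
\end{proposition}

\begin{proof}
Write $\delta=\delta_\gamma$ and argue by induction on $\alpha>\gamma^*$. If $\alpha=\xi+1$, then $E_\xi(V_{\delta_\xi})$ belongs to $M_\xi$, is a rank initial segment of $M_\alpha$, and includes $V_{\delta+1}^{M_\xi}$ by \eqref{agreement}. So the two models have the same $V_{\delta+1}$.

Let $\alpha$ be a limit. The ordinals $i_{\beta\alpha}(\delta)$, for $\gamma^*\leq\beta<_T\alpha$, are nonincreasing in $\beta$. Hence they are eventually constant, and all sufficiently late steps $\xi$ on $[0,\alpha)_T$ have $i_{\xi^*,\xi+1}(\delta)=\delta$. Since $\delta<\str(E_\xi)\leq i_{\xi^*,\xi+1}(\delta_\xi)$, such a step has $\delta<\delta_\xi$ and $E_\xi(\delta)=\delta$. By Proposition \ref{kunen}(1), applied in $M_\xi$, we get $\crit(E_\xi)>\delta$. Both assertions follow.
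\end{proof}

We write $D_\gamma$ for this common value of $V_{\delta_\gamma+1}$. It is the domain of $E_\gamma$.

\begin{proposition}[Shift lemma]
\label{shift}
Let $E$ be a $\delta$-extender of $N'$ with domain $D=V_{\delta+1}^N$, and suppose that \L o\'s's theorem holds for $i\colon N\to\Ult(N,E)$. Let $\sigma\colon N\to A$, $\pi\colon N'\to A'$ and $k\colon A\to B$ be elementary maps of transitive sets. Suppose that $\sigma(X)=\pi(X)$ and $k(\sigma(X))=\pi(E)(\sigma(X))$ for all $X\in D$. Then
\[
[f,a]\mapsto k(\sigma(f))(\pi(a))
\]
is an elementary embedding of $\Ult(N,E)$ into $B$. It agrees with $\pi$ on $E(V_\delta^N)$, and its composition with $i$ is $k\circ\sigma$.
\end{proposition}

\begin{proof}
Let $X=\{x\in V_\delta^N : N\vDash\varphi(f(x))\}$. Then $\varphi([f,a])$ holds in the ultrapower iff $a\in E(X)$, iff $\pi(a)\in k(\sigma(X))$, iff $B\vDash\varphi(k(\sigma(f))(\pi(a)))$. Several arguments are handled by pairing. For the last sentence, take $f$ to be the identity or a constant.
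\end{proof}

Next we describe the models in which the construction takes place.

\begin{definition}
A \emph{universe} is a transitive set $U$ that contains all reals, with a distinguished limit ordinal $\eta_U\in U$, such that $U$ satisfies:
\begin{enumerate}
\item Zermelo set theory with choice;
\item every $V_\alpha$ exists and is in bijection with an ordinal, and every set belongs to some $V_\alpha$;
\item collection for relations with domain $V_{\eta_U}$.
\end{enumerate}
We write $R_U$ for $V_{\eta_U}^U$. Elementary maps of universes are required to preserve the distinguished ordinal.
\end{definition}

A universe has rank functions for its well-founded relations, and transitive collapses for those that are extensional. So it is correct about well-foundedness, and it contains every hereditarily countable set and knows that set to be hereditarily countable. By \emph{absoluteness} we mean the fact that a tree of finite sequences which belongs to $U$ and has an infinite branch has one in $U$.

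An elementary map $k$ of universes fixes hereditarily countable sets, so $k(\sigma)=k\circ\sigma$ whenever $\sigma$ has hereditarily countable domain. If $E$ is a $d$-extender of $U$ with $d<\eta_U$, then $\Ult(U,E)$ is a universe, it is a definable subclass of $U$, and the ultrapower map is elementary.

\begin{proposition}
\label{upward}
Let $U'\in U$ be universes with the same $V_{d+1}$, where $d<\eta_{U'}$ and $d<\eta_U$. Then every $d$-extender $E$ of $U'$ is a $d$-extender of $U$.
\end{proposition}

\begin{proof}
Otherwise $U$ contains a sequence of pairs $(f_n,a_n)$ representing a descending sequence of ordinals of $\Ult(U,E)$. After collapsing the union of the ranges of the $f_n$, we may assume that they map into an ordinal of size at most $|V_d|$ in $U$. Each $f_n$ is then coded by an element of $V_{d+1}^U$, so it belongs to $U'$. Thus $\Ult(U',E)$ is ill-founded, which is impossible.
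\end{proof}

A \emph{linear iteration} of a universe $U_0$ is a countable sequence of universes $U_\xi$, with direct limits at limit stages, in which $U_{\xi+1}=\Ult(U_\xi,G_\xi)$. We require that, in $U_\xi$, $G_\xi$ be a $d$-extender for some $d<\eta_{U_\xi}$ whose transitive closure has size at most $|R_{U_\xi}|$. The sequence need not belong to $U_0$.

\begin{proposition}
\label{linear}
The direct limit of a linear iteration of countable limit length is well-founded, and hence is isomorphic to a universe.
\end{proposition}

\begin{proof}
Write $U=U_0$. The iteration maps are cofinal, so if the proposition fails then some ordinal $\alpha\in U$ has an ill-founded image. In $U$, let $K=V_\nu$, where $\nu>\alpha$ has cofinality $|R_U|^+$. Each image of $K$ contains the relevant $G_\xi$ and is closed, in $U_\xi$, under functions on $R_{U_\xi}$. So the iteration restricts to an iteration of $K$, satisfying \L o\'s's theorem, with an ill-founded limit.

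Collapse a countable elementary hull of this iteration, taken in $V$. We obtain an iteration of countable transitive models $\bar K_\xi$, with extenders $\bar G_\xi$, maps $\bar\jmath_{\xi\zeta}$ and an ill-founded limit. We also obtain an elementary embedding of $\bar K_0$ into $K$ that sends the collapse of $\eta_U$ to $\eta_U$. The countable iteration belongs to $U$, and by absoluteness so does some such embedding $\sigma_0$.

Working in $U$, we choose elementary maps $\sigma_\xi\colon\bar K_\xi\to K$ that commute with the $\bar\jmath_{\xi\zeta}$. At limits we use the induced map. Given $\sigma_\xi$, let $j\colon U\to N$ be the ultrapower by $\sigma_\xi(\bar G_\xi)$. The shift lemma gives an elementary $\sigma\colon\bar K_{\xi+1}\to j(K)$ with $\sigma\circ\bar\jmath_{\xi,\xi+1}=j(\sigma_\xi)$. By absoluteness $N$ contains such a map, so by the elementarity of $j$ there is a suitable $\sigma_{\xi+1}$ in $U$. In the end we have embedded the ill-founded limit into $K$, a contradiction.
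\end{proof}

A \emph{cutoff} of a universe $U$ is an ordinal $\mu$ such that $U\vDash\mu=\beth_\mu\wedge\cf(\mu)>|R_U|$. In that case $V_\mu^U$ is a universe with the same distinguished ordinal, and its cutoffs are the cutoffs of $U$ below $\mu$. We write $\room(U)$ for the order type of the set of cutoffs of $U$. For an ordinal $r\in U$, both $\room(U)\geq r$ and $\room(U)>r$ are first order statements about $r$ and $\eta_U$ in $U$.

\subsection{Proof of the main theorem}

\leavevmode

\mainthm*

\begin{proof}
Let $\theta$ be the length of $\T$. We begin by sorting the steps.

\begin{claim}
\label{c-major}
The steps can be divided into major and minor ones so that:
\begin{enumerate}[(i)]
\item for each limit $\lambda<\theta$, all sufficiently late steps on $[0,\lambda)_T$ are major;
\item if $\gamma$ and $\xi$ are major and $\gamma^*<\xi+1\leq\gamma$, then $\gamma^*<\xi^*$.
\end{enumerate}
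\end{claim}

List the limit ordinals below $\theta$ as $\lambda_0,\lambda_1,\ldots$ in order type at most $\omega$. Choose $\beta_n<_T\lambda_n$ so large that the following hold for all $m<n$. If $\lambda_m<\lambda_n$, then $\lambda_m<\beta_n$. If $\lambda_n<\lambda_m$ and $\lambda_n\not<_T\lambda_m$, then the interval $[\beta_n,\lambda_n]$ is disjoint from $[0,\lambda_m)_T$. This is possible because $[0,\lambda_m)_T$ is closed. Let $B_n$ be the set of steps on $[0,\lambda_n)_T$ that start at or above $\beta_n$. The major steps are the members of the $B_n$, so (i) holds.

For (ii), let $\gamma\in B_p$ and $\xi\in B_q$ with $\gamma^*<\xi+1\leq\gamma$. No branch contains both steps, so $\lambda_p$ and $\lambda_q$ are $\leq_T$-incomparable. Let $m=\min(p,q)$ and $n=\max(p,q)$. If $\lambda_m<\lambda_n$, then every step in $B_m$ ends before every step in $B_n$ starts, which is incompatible with $\gamma^*<\xi+1\leq\gamma$. So $\lambda_n<\lambda_m$, and $[\beta_n,\lambda_n]$ is disjoint from $[0,\lambda_m)_T$. We cannot have $p=n$, since $\xi+1$ would lie in both sets. Thus $p=m$ and $q=n$. Now $\gamma^*$ belongs to $[0,\lambda_m)_T$ and is less than $\lambda_n$, so $\gamma^*<\beta_n\leq\xi^*$. This proves the claim.

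\medskip

Suppose that $\theta$ is a limit and that some cofinal branch eventually consists of major steps. Then we add the limit of that branch to $\T$ as a last model. Claim \ref{c-major} remains true, and the theorem for the longer tree implies the theorem for $\T$. So we may assume:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item if $\theta$ is a limit, then every cofinal branch has cofinally many minor steps.
\end{enumerate}

\medskip

\noindent\textbf{Realizations and states.}

\smallskip

Note that $\T$ belongs to every universe. Let $U$ be a universe and let $\tau'\in U$ be an elementary map from $M$ to $R_U$. Call $\tau'$ \emph{bad} if $U$ satisfies that the conclusion of the theorem fails for $\T$ and $\tau'$.

Suppose that $\tau'$ is bad. Consider the pairs $(\alpha,\sigma)\in U$ such that $\sigma\colon M_\alpha\to R_U$ is elementary and $\sigma\circ i_{0\alpha}=\tau'$. Put $(\alpha',\sigma')\prec(\alpha,\sigma)$ if $\alpha<_T\alpha'$, $\sigma'\circ i_{\alpha\alpha'}=\sigma$, and the path from $\alpha$ to $\alpha'$ contains a minor step. A descending sequence in $U$ would give a $\tau'$-realizable branch with cofinally many minor steps, and by (i) such a branch is maximal. So $\prec$ is well-founded. Let $\rank_U(\alpha,\sigma)$ be its rank function. Whenever $\alpha\leq_T\alpha'$ and $\sigma'\circ i_{\alpha\alpha'}=\sigma$, we have
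\begin{equation}
\label{rank}
\rank_U(\alpha',\sigma')\leq\rank_U(\alpha,\sigma), \tag{$**$}
\end{equation}
and the inequality is strict if the path from $\alpha$ to $\alpha'$ contains a minor step.

A \emph{realization} of $M_\alpha$ is a pair $(U,\sigma)$ such that $U$ is a universe, $\sigma\in U$ is an elementary map from $M_\alpha$ to $R_U$, the map $\sigma\circ i_{0\alpha}$ is bad, and
\[
\room(U)\geq\rank_U(\alpha,\sigma).
\]
It is \emph{ample} if this inequality is strict. Both notions are first order over $U$, so they are preserved in both directions by elementary maps of universes.

Let $U$ be a universe and let $\pi\colon M_\alpha\to R_U$ be elementary, but not necessarily in $U$. Let $\gamma$ be pending at $\alpha$. A \emph{copy for $\gamma$ over $(U,\pi)$} is a realization $(P,\sigma)$ of $M_{\gamma^*}$ such that, with $d=\sigma(\delta_\gamma)$,
\begin{enumerate}[(C1)]
\item $V_d^U\subseteq P\in U$, and $U\vDash |P|=|V_d|$;
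\item $\sigma\res D_\gamma=\pi\res D_\gamma$.
\end{enumerate}
Thus $d=\pi(\delta_\gamma)<\eta_U$. Condition (C1) implies that $P$ is coded by an element of $V_{d+1}^U$. It follows that \emph{being a copy for $\gamma$ depends only on $V_{d+1}^U$ and $\pi\res D_\gamma$.}

A \emph{state at $\alpha$} is a triple $(U,\pi,c)$ in which $(U,\pi)$ is an ample realization of $M_\alpha$, and $c\in U$ assigns to each $\gamma$ pending at $\alpha$ a copy $c_\gamma$ for $\gamma$ over $(U,\pi)$. Let $(U,\pi,c)$ and $(U',\pi',c')$ be states, and let $F$ be a set of steps that are pending at both their times. The states \emph{agree on $F$} if, for every $\gamma\in F$, we have $c_\gamma=c'_\gamma$ and the two universes have the same $V_{\pi(\delta_\gamma)+1}$. By (C2), this implies that $\pi\res D_\gamma=\pi'\res D_\gamma$.

The next claim says that a universe which contains each copy separately can be made into a state.

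\begin{claim}
\label{c-find}
Let $U$ be a universe, let $\pi^0\colon M_\alpha\to R_U$ be elementary, and let $\beta\leq_T\alpha$. Suppose that $(U,\pi^0\circ i_{\beta\alpha})$ is a realization of $M_\beta$, and that either it is ample or the path from $\beta$ to $\alpha$ contains a minor step. Let $S$ be the set of steps $\gamma$ with $\gamma^*<\alpha\leq\gamma$, and for $\gamma\in S$ let $c^0_\gamma$ be a copy for $\gamma$ over $(U,\pi^0)$. Then for every finite $F\subseteq S$ there is a state $(U,\pi,c)$ at $\alpha$ such that $\pi\circ i_{\beta\alpha}=\pi^0\circ i_{\beta\alpha}$ and $c_\gamma=c^0_\gamma$ for all $\gamma\in F$.
\end{claim}

Put $\sigma^0=\pi^0\circ i_{\beta\alpha}$, which belongs to $U$. Enumerate $M_\alpha$ and $S$ in order type at most $\omega$. Consider the tree whose nodes of length $n$ specify $\pi(x)\in R_U$ for the first $n$ elements $x$ of $M_\alpha$, and $c_\gamma=(P_\gamma,\sigma_\gamma)$ for the first $n$ elements $\gamma$ of $S$, subject to these conditions:
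\begin{itemize}
\item the finite map $\pi$ is partial elementary, and $\pi(i_{\beta\alpha}(y))=\sigma^0(y)$ whenever the left side has been specified;
\item $c_\gamma$ is a realization of $M_{\gamma^*}$ with $\sigma_\gamma(\delta_\gamma)<\eta_U$ that satisfies (C1), and $c_\gamma=c_\gamma^0$ if $\gamma\in F$;
\item $\pi(x)=\sigma_\gamma(x)$ whenever $x\in D_\gamma$ and both sides have been specified.
\end{itemize}
The possible values of $c_\gamma$ have hereditary size at most $|R_U|$ in $U$, so they form a set in $U$. The conditions mention only $\sigma^0$ and finitely many of the $c^0_\gamma$. Hence the tree belongs to $U$. It has an infinite branch, given by $\pi^0$ and the $c^0_\gamma$. By absoluteness it has one in $U$, which gives $\pi$ and $\langle c_\gamma:\gamma\in S\rangle$. By \eqref{rank}, $(U,\pi)$ is an ample realization.

It remains to provide copies for the steps $\gamma$ with $\gamma^*=\alpha$. We do this in $U$. Since $(U,\pi)$ is ample, there is a cutoff $\mu$ with $\room(V_\mu^U)=\rank_U(\alpha,\pi)$. Then $(V_\mu^U,\pi)$ is a realization of $M_\alpha$. For each such $\gamma$, let $d=\pi(\delta_\gamma)$ and choose an elementary submodel of $V_\mu^U$ of size $|V_d|$ that includes $V_d\cup\{V_d,\eta_U,\pi\}$. Let $P$ be its transitive collapse and let $\sigma$ be the image of $\pi$. All reals belong to $V_d$, so $(P,\sigma)$ is a realization. The collapse fixes subsets of $V_d$, so it is a copy for $\gamma$. This proves the claim.

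\medskip

\noindent\textbf{Taking one step.}

\begin{claim}
\label{c-step}
Let $\gamma$ be a step, let $s=(U,\pi,c)$ be a state at $\gamma$, and put $E=\pi(E_\gamma)$. Let $(P,\sigma)$ be a realization of $M_{\gamma^*}$ with $\sigma\res D_\gamma=\pi\res D_\gamma$, and suppose that it is ample if $\gamma$ is major. Let $k\colon P\to Q$ be an elementary map of universes that agrees with $E$ on $\sigma[D_\gamma]$. Let $F$ be a finite set of steps pending at both $\gamma$ and $\gamma+1$. Then there is a state $(Q,\pi',c')$ at $\gamma+1$ that agrees with $s$ on $F$ and satisfies $\pi'\circ i_{\gamma^*,\gamma+1}=k\circ\sigma$.
\end{claim}

The shift lemma gives an elementary $\pi^0\colon M_{\gamma+1}\to R_Q$ with $\pi^0\circ i_{\gamma^*,\gamma+1}=k\circ\sigma$. The pair $(Q,k\circ\sigma)$ is a realization, and it is ample if $\gamma$ is major.

Put $d=\pi(\delta_\gamma)$. Since $\sigma$ and $\pi$ agree on $D_\gamma$, we have $V_d^P=V_d^U$. So $E(V_d^U)=k(V_d^P)$ is both an element of $U$ and a rank initial segment of $Q$. Now let $\xi$ be a step with $\xi^*\leq\gamma<\xi$. By \eqref{agreement} we have $\delta_\xi+1\leq\str(E_\gamma)$. This has two consequences. First, $\pi^0$ and $\pi$ agree on $D_\xi$, by the shift lemma. Second, $V^U_{\pi(\delta_\xi)+1}\subseteq E(V_d^U)$, so $U$ and $Q$ have the same $V_{\pi(\delta_\xi)+1}$. Therefore $c_\xi$ is a copy for $\xi$ over $(Q,\pi^0)$. Claim \ref{c-find}, with $\alpha=\gamma+1$ and $\beta=\gamma^*$, gives the required state.

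\begin{claim}
\label{c-minor}
Let $\gamma$ be a minor step, let $s=(U,\pi,c)$ be a state at $\gamma$, and let $F$ be a finite set of steps pending at both $\gamma$ and $\gamma+1$. Then there is a state $s'\in U$ at $\gamma+1$ that agrees with $s$ on $F$ and whose universe has size at most $|R_U|$ in $U$.
\end{claim}

Let $j$ be the ultrapower map of $U$ by $E=\pi(E_\gamma)$, and let $d=\pi(\delta_\gamma)$. Apply Claim \ref{c-step} with $(P,\sigma)=c_\gamma$, $Q=j(P)$ and $k=j\res P$. We have $Q\in U$, so the new state belongs to $U$. In $U$, the size of $Q$ is at most $|V_{d+1}|\cdot|E(V_d)|\leq|R_U|$.

\medskip

\noindent\textbf{Crossing an interval.}

\smallskip

For $\alpha\leq\alpha'<\theta$, call $[\alpha,\alpha']$ \emph{self-contained} if every major step that ends in $(\alpha,\alpha']$ starts at or above $\alpha$. Write $\alpha\sqsubseteq\alpha'$ if $\alpha\leq_T\alpha'$ and all steps on the path from $\alpha$ to $\alpha'$ are major. In that case $[\alpha,\alpha']$ is self-contained. Indeed, a major step that ends in $(\alpha,\alpha']$ ends in $(\gamma^*,\gamma+1]$ for some $\gamma$ on the path, and by (ii) it starts at or above $\gamma^*$.

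\begin{claim}
\label{c-interval}
Let $[\alpha,\alpha']$ be self-contained, and let $F$ be a finite set of steps pending at both $\alpha$ and $\alpha'$. Let $W$ be a universe and let $s=(U,\pi,c)\in W$ be a state at $\alpha$. Then there is a state $s'=(U',\pi',c')\in W$ at $\alpha'$ that agrees with $s$ on $F$, with $|U'|\leq|U|$ in $W$.

If $\alpha\sqsubseteq\alpha'$, we can also arrange that $W$ contains a linear iteration from $U$ to $U'$ whose map $j$ satisfies:
\begin{enumerate}[(a)]
\item $j\circ\pi=\pi'\circ i_{\alpha\alpha'}$;
\item if $\xi\in F$ and $\crit(i_{\alpha\alpha'})>\delta_\xi$, then $\crit(j)>\pi(\delta_\xi)$.
\end{enumerate}
\end{claim}

We argue by induction on $\alpha'$, for all $\alpha$, $F$, $W$ and $s$ at once. The case $\alpha'=\alpha$ is trivial, so let $\alpha<\alpha'$. The members of $F$ are pending throughout $[\alpha,\alpha']$, and initial segments of a self-contained interval are self-contained. The notions of state, agreement and linear iteration are absolute to $W$.

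\smallskip

\emph{Case 1: $\alpha'=\gamma+1$ with $\gamma$ minor.} Apply the induction hypothesis to $[\alpha,\gamma]$, and then apply Claim \ref{c-minor}. The last universe is an element, and so a subset, of the one before it. The relation $\alpha\sqsubseteq\alpha'$ fails, so there is nothing more to prove.

\smallskip

\emph{Case 2: $\alpha'=\gamma+1$ with $\gamma$ major.} Put $\beta=\gamma^*$, so that $\alpha\leq\beta$. The induction hypothesis for $[\alpha,\beta]$ gives a state $s_1=(U_1,\pi_1,c^1)\in W$ at $\beta$.

We next find a state $s_2=(U_2,\pi_2,c^2)$ at $\gamma$ that agrees with $s_1$ on $F\cup\{\gamma\}$. If $\beta=\gamma$, let $s_2=s_1$. If $\beta<\gamma$, then (ii) shows that the step $\beta$ is minor and that $[\beta+1,\gamma]$ is self-contained. Claim \ref{c-minor} gives a state at $\beta+1$ that belongs to $U_1$. We apply the induction hypothesis to this state and $[\beta+1,\gamma]$, \emph{with $U_1$ in the role of $W$}. In both applications we use the finite set $F\cup\{\gamma\}$. The result is a state $s_2\in U_1$ such that $|U_2|\leq|R_{U_1}|$ in $U_1$.

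Put $E=\pi_2(E_\gamma)$ and $d=\pi_2(\delta_\gamma)=\pi_1(\delta_\gamma)$. Then $E$ is a $d$-extender of $U_1$, and its transitive closure has size at most $|R_{U_1}|$ there. This is clear if $\beta=\gamma$. Otherwise it follows from Proposition \ref{upward} and the bound on $|U_2|$, since $U_1$ and $U_2$ have the same $V_{d+1}$.

Let $k\colon U_1\to U'$ be the ultrapower by $E$. Apply Claim \ref{c-step} to $s_2$, with $(P,\sigma)=(U_1,\pi_1)$ and this $k$. We get a state $s'=(U',\pi',c')$ at $\gamma+1$ that agrees with $s$ on $F$ and has $\pi'\circ i_{\beta,\gamma+1}=k\circ\pi_1$. Since $U'$ and $k$ are definable over $U_1$, both $s'$ and $k$ belong to $W$, and the bound on $|U'|$ holds.

If $\alpha\sqsubseteq\gamma+1$, then $\alpha\sqsubseteq\beta$. We extend the linear iteration from $U$ to $U_1$ by $k$, and (a) is immediate. For $\xi$ as in (b), both $i_{\alpha\beta}$ and $E_\gamma$ have critical point above $\delta_\xi$. So the induction hypothesis applies to the first part of the iteration, and $\crit(k)=\pi_2(\crit(E_\gamma))>\pi_2(\delta_\xi)=\pi(\delta_\xi)$.

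\smallskip

\emph{Case 3: $\alpha'$ is a limit $\lambda$.} By (i) we can choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\lambda$, with $\alpha_n\sqsubseteq\lambda$ for $n\geq1$. Let $n_0=0$ if $\alpha\sqsubseteq\lambda$, and let $n_0=1$ otherwise. Every interval $[\alpha_n,\alpha_{n+1}]$ is self-contained, and $\alpha_n\sqsubseteq\alpha_{n+1}$ for $n\geq n_0$. Let $S$ be the set of steps $\gamma$ with $\gamma^*<\lambda\leq\gamma$. Write $S$ as the union of finite sets $F=F_0\subseteq F_1\subseteq\cdots$, where the members of $F_n$ are pending at $\alpha_n$.

Starting from $s_0=s$, apply the induction hypothesis to $[\alpha_n,\alpha_{n+1}]$ and $F_n$ for each $n$ in turn. This gives states $s_n=(U_n,\pi_n,c^n)$ at $\alpha_n$ and, for $n\geq n_0$, linear iterations with maps $j_n\colon U_n\to U_{n+1}$. All these objects have hereditary size at most $|U|$ in $W$. So the choices can be made in $W$, and the whole sequence belongs to $W$.

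By Proposition \ref{linear}, the direct limit of the $U_n$ for $n\geq n_0$ is a universe $U'$. It belongs to $W$ and has size at most $|U|$ there. Let $j_{n\infty}\colon U_n\to U'$ be the limit maps. By (a), there is an elementary $\pi^0\colon M_\lambda\to R_{U'}$ such that
\[
\pi^0\circ i_{\alpha_n\lambda}=j_{n\infty}\circ\pi_n\qquad\text{for all }n\geq n_0.
\]
In particular, $(U',\pi^0\circ i_{\alpha_{n_0}\lambda})$ is an ample realization.

Let $\gamma\in S$. By Proposition \ref{pending}, we can fix $n\geq n_0$ with $\gamma\in F_n$ and $\crit(i_{\alpha_n\lambda})>\delta_\gamma$. For $m\geq n$ the copy $c^m_\gamma$ and the ordinal $d=\pi_m(\delta_\gamma)$ do not depend on $m$, and (b) gives $\crit(j_m)>d$. Hence $\crit(j_{n\infty})>d$. It follows that $U'$ and $U_n$ have the same $V_{d+1}$, and that $\pi^0\res D_\gamma=\pi_n\res D_\gamma$. So $c^n_\gamma$ is a copy for $\gamma$ over $(U',\pi^0)$.

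Apply Claim \ref{c-find} to these copies, with $\beta=\alpha_{n_0}$. We get a state $s'=(U',\pi',c')\in W$ at $\lambda$. It agrees with $s$ on $F$, because $F\subseteq F_n$ for all $n$. If $\alpha\sqsubseteq\lambda$, then $n_0=0$, and the concatenation of the linear iterations, with map $j_{0\infty}$, satisfies (a) and (b). This proves the claim.

\medskip

\noindent\textbf{The contradiction.}

\smallskip

Suppose that the theorem fails for $\T$ and $\tau$. Take a beth fixed point $\mu$ of cofinality greater than $|V_\eta|$, with sufficiently many such ordinals below it. Then $V_\mu$ is a universe with distinguished ordinal $\eta$, and $(V_\mu,\tau)$ is an ample realization of $M_0$. By Claim \ref{c-find} there is a state at $0$. It is an element of some larger universe.

If $\theta=\alpha+1$, then $[0,\alpha]$ is self-contained, so Claim \ref{c-interval} gives a state $(U,\pi,c)$ at $\alpha$. In $U$, the map $\pi$ witnesses that the last model of $\T$ is $(\pi\circ i_{0\alpha})$-realizable. But $\pi\circ i_{0\alpha}$ is bad, a contradiction.

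So $\theta$ is a limit. Call $\alpha<\theta$ \emph{free} if there is no major step $\gamma$ with $\gamma^*<\alpha\leq\gamma$. Then $0$ is free, the free ordinals are closed in $\theta$, and every interval that begins at a free ordinal is self-contained. Let $\alpha$ be free. If a major step $\gamma$ starts at $\alpha$, then (ii) shows that $\gamma+1$ is free, and it is the next free ordinal. If no major step starts at $\alpha$, then the step $\alpha$ is minor and $\alpha+1$ is free. In particular, the free ordinals are cofinal in $\theta$.

The second alternative occurs cofinally often. For suppose that from some point on, consecutive free ordinals are joined by major steps. If $\lambda<\theta$ is a limit of free ordinals, then by (i) all sufficiently large free ordinals below $\lambda$ lie on $[0,\lambda)_T$. So by induction the free ordinals from that point on form a $<_T$-chain. This chain generates a cofinal branch that eventually consists of major steps, contrary to (iii).

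Now let $W$ be $\in$-minimal among the universes that have, as an element, a state at a free ordinal. Say that $W$ contains a state at the free ordinal $\alpha$. Choose a minor step $\gamma\geq\alpha$ such that $\gamma+1$ is free. By Claim \ref{c-interval}, $W$ contains a state $(U,\pi,c)$ at $\gamma$. By Claim \ref{c-minor}, $U$ contains a state at $\gamma+1$. Since $U\in W$, this contradicts the minimality of $W$.
\end{proof}

\begin{remark}
The proof does not require the strengths of the extenders to increase, or each extender to be applied to the earliest possible model. It also allows rank-to-rank extenders, as long as \eqref{agreement} holds.
\end{remark}

\section{Iterability Theorems}
\label{iterability}

The results in this section are known for plus two trees \cite{MS94, Woodin}. Given Theorem \ref{thm-main}, the usual derivations apply to all trees.

\contthm*

\begin{proof}
Suppose that $b$ is empty or has an ill-founded limit. Let the ordinals $\nu_n$ witness that $\T$ is continuously ill-founded off $b$, and let $V_\zeta$ contain the sequence of extenders of $\T$. Take a beth fixed point $\eta$ of cofinality greater than $|V_\zeta|$. Choose it above all the $\nu_n$ and, if $b$ is a branch, above some ordinal whose image along $b$ is ill-founded. Then $\T$ restricts to a tree on $V_\eta$ that is definable over $V_\eta$ from its order and its extenders.

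Let $\tau\colon M\to V_\eta$ be elementary, where $M$ is countable and transitive and the range of $\tau$ contains all these objects. The preimage of $\T$ is an iteration tree on $M$ with the same tree order. It is continuously ill-founded off $b$, and if $b$ is a branch then its limit along $b$ is ill-founded. Every other infinite branch is eventually disjoint from $b$, so its limit is ill-founded too. Thus no branch is $\tau$-realizable, contrary to Theorem \ref{thm-main}.
\end{proof}

A tree order on $\omega$ with no infinite branch has a rank function with countable values. These values are fixed by the embeddings of the tree, so they witness continuous ill-foundedness off the empty set. This gives:

\begin{corollary}
\label{cor-branch}
Every iteration tree of length $\omega$ on $V$ has an infinite branch.
\end{corollary}

For the next two results, fix $\tau\colon M\to V_\eta$ as in Theorem \ref{thm-main}. The first says that the strategy of choosing realizable branches can be followed as long as they are unique.

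\begin{corollary}
Let $\T$ be a putative iteration tree on $M$ of countable length $\theta$. Suppose that for each limit $\lambda<\theta$, no cofinal branch of $\T\res\lambda$ other than $[0,\lambda)_T$ is $\tau$-realizable. Then every model of $\T$ is $\tau$-realizable. If $\theta$ is a limit, then $\T$ has a $\tau$-realizable cofinal branch.
\end{corollary}

\begin{proof}
By hypothesis, a realizable maximal branch of an initial segment of $\T$ must be cofinal in that segment. Apply Theorem \ref{thm-main} to $\T$ and to its initial segments of successor length.
\end{proof}

The second needs no uniqueness assumption. The \emph{weak iteration game} on $M$ has $\omega_1$ rounds. In each round, player I plays a countable putative iteration tree on the current model. Player II then moves either to its last model or to the limit of one of its maximal branches. Direct limits are taken at limit rounds, and II wins if all the models reached are well-founded.

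\begin{corollary}
Player II has a winning strategy in the weak iteration game on $M$, with no restriction on the trees that I may play.
\end{corollary}

\begin{proof}
Player II maintains elementary embeddings of the models into $V_\eta$ that commute with the iteration maps. Theorem \ref{thm-main} provides the move and the next embedding in each round. At a limit round, the earlier embeddings induce an embedding of the direct limit.
\end{proof}

\section{The Boundary Case}
\label{limits}

Trees that are not plus two arise as soon as there are normal measures $G_0$ and $G_1$ on $\kappa$ with $G_1\in\Ult(V,G_0)$: apply $G_0$ to $V$, and then apply $G_1$ to $V$. The next example shows that the $\delta_\gamma$ can also be cofinal in a strength, which is the situation that calls for infinitely many copies.

\begin{proposition}
Suppose that there are infinitely many strong cardinals with a measurable cardinal above them. Then there is an iteration tree of length $\omega$ on $V$, using short extenders, that is not plus one.
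\end{proposition}

\begin{proof}
Let $\kappa<\kappa_0<\kappa_1<\cdots$ be strong, let $\rho=\sup_n\kappa_n$, and let $\mu>\rho$ be measurable. Take $j\colon V\to N$ with critical point $\kappa$ such that $V_{\mu+\omega}\in j(V_\kappa)$. Collapse the hull in $N$ of
\[
j[V]\cup V_\rho\cup\{\mu,\langle\kappa_n:n<\omega\rangle\}.
\]
This gives an ultrapower $M_1$ of $V$ by a $\kappa$-extender $E_0$. The set $E_0(V_\kappa)$ includes $V_\rho$ and has size $|V_\rho|$, so $\str(E_0)=\rho$. In $M_1$, the collapse $\mu_0$ of $\mu$ is a measurable cardinal above $\rho$, and every $\kappa_m$ is $(\mu_0+2)$-strong.

Suppose that $M_{2n+1}$ has a cardinal $\mu_n$ with these properties. Let $E_{2n+1}$ be a $\kappa_n$-extender of $M_{2n+1}$ of strength at least $\mu_n+2$, and apply it to $V$. Then $\mu_n$ is measurable in $M_{2n+2}$. Let $E_{2n+2}$ be the $\mu_n$-extender of $M_{2n+2}$ given by a normal measure on $\mu_n$, and apply it to $M_{2n+1}$. The image $\mu_{n+1}$ of $\mu_n$ has the same properties in $M_{2n+3}$, so the construction continues.

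Every extender has strength at least $\rho$, and $\mu_n+1\leq\str(E_{2n+1})$. So \eqref{agreement} holds. But all the odd steps start at $0$, and $\sup_n\delta_{2n+1}=\rho=\str(E_0)$.
\end{proof}

One could try to go further by weakening \eqref{agreement} itself. Suppose that each measure of an extender lives on some $V_\nu$ with $\nu<\delta$, where these $\nu$ are cofinal in $\delta$. Such an extender can be applied to any model with the right $V_\delta$. It would therefore make sense to ask only that $\delta_\gamma\leq\str(E_\xi)$ for these extenders.

With this change our results are false, granted a rank-to-rank extender $E_0$ of length $\lambda$. A folklore construction (see \cite{Steel93} and \cite[\S2]{BNM}) lets $E_{n+1}$ be the image of $E_n$ under the ultrapower of $V$ by $E_n$. Each $E_n$ is an extender over $V$ of strength $\lambda$, its measures live on elements of $V_\lambda$, and $E_{n+1}\in\Ult(V,E_n)$. Applying every $E_n$ to $V$ gives a tree of length $\omega$ that satisfies the weaker condition and has no infinite branch. So even Corollary \ref{cor-branch} fails when $\delta_\gamma+1$ is replaced by $\delta_\gamma$ in \eqref{agreement}.

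\end{document}
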